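# Exact Multiplicativity Regions for the Geometric Measure of Entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric measure of entanglement (GME) records the largest overlap between a state and a product vector. Dilley, Chang, Larson and Chitambar numerically located regions where it is non-multiplicative for two families of two-qutrit states: the $(O\otimes O)$-invariant states and the mixtures of singlets. Here both families are solved analytically in every dimension. We give a closed formula for the GME of any two $(O\otimes O)$-invariant states, and show that the two-copy GME of a singlet mixture is a weighted Motzkin–Straus Lagrangian. In both families, a state is multiplicative with every partner exactly when it is multiplicative with the anti-symmetric state. It follows from these results that detecting non-multiplicativity is NP-hard, even when the single-copy GME is explicit. We also determine the two-copy real GME of both families and show that the triangle network allows unbounded violations of multiplicativity.

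## I. Introduction

For a positive semidefinite operator $\rho$ shared by $N$ parties, the GME [1, 2] is

$$\Lambda^2(\rho)=\max_{|a_1,\dots,a_N\rangle}\langle a_1,\dots,a_N|\rho|a_1,\dots,a_N\rangle ,$$

with the maximum over unit product vectors. This function is homogeneous, monotone and subadditive in $\rho$, so we often leave states unnormalized. In a tensor product, each party may entangle its own registers, and hence $\Lambda^2(\rho\otimes\eta)\ge\Lambda^2(\rho)\Lambda^2(\eta)$. The pair is *multiplicative* if equality holds. We call $\rho$ *strongly multiplicative* if equality holds for every $\eta$, of any local dimensions. For two parties, $\Lambda^2$ is also the maximal output $\infty$-norm of the completely positive map with Choi operator $\rho$.

Werner and Holevo [3] found that the anti-symmetric two-qutrit state is non-multiplicative, and Hayden and Winter [4] obtained large violations from random subspaces. Zhu, Chen and Hayashi [5] proved non-multiplicativity for many anti-symmetric states and computed the two-copy GME of the anti-symmetric projectors. We will use three general results.

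- **(a)** Separable states are strongly multiplicative ([6] and [1, Appendix A]).
- **(b)** States with non-negative entries in the computational basis are strongly multiplicative [5, Theorem 5].
- **(c)** For positive semidefinite $M_i$ with entrywise conjugates $\bar M_i$, one has $\Lambda^2\big(\bigotimes_i M_i\otimes\bar M_i\big)=\prod_i\Lambda^2(M_i\otimes\bar M_i)$. This is a recent theorem of Guo, Yao and Zhou [7, Theorem 1], who also credit an independent proof to Nilsson.

For a real state, (c) gives

$$\Lambda^2(\rho^{\otimes n})^2\le\Lambda^2(\rho^{\otimes 2n})=\Lambda^2(\rho\otimes\rho)^n. \tag{1}$$

The regularized GME is therefore fixed by two copies. Guo, Yao and Zhou used this to settle the anti-symmetric projectors, whose two-copy value was already known. For other states, the two-copy optimization still has to be solved.

Dilley *et al.* [1] studied that optimization for $(O\otimes O)$-invariant states and singlet mixtures. They computed the single-copy GME and derived a two-copy lower bound for the first family from maximally entangled inputs. They then mapped the non-multiplicative regions numerically for $d=3$, with a relative tolerance of $10^{-5}$. A related two-copy problem, for the output 2-norm of depolarized Werner–Holevo channels, was solved by Michalakis [8].

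In Section II we find the exact two-copy values for both families in all dimensions, and we classify their strongly multiplicative members. Section III solves the real-vector version of the two-copy problem. Section IV gives non-multiplicative states in the triangle network, where Ref. [1] found none. Result (c) is used only to pass from two copies to many.

## II. Non-multiplicativity of GME in two qudits

Throughout, $d\ge2$. We write the two parties' unit vectors as $|\psi\rangle^{AA'}=\sum X_{ij}|ij\rangle$ and $|\phi\rangle^{BB'}=\sum Y_{ij}|ij\rangle$, where $\|X\|_2=\|Y\|_2=1$. With $Z=X\otimes Y$,

$$\langle M\otimes M'\rangle:=\langle\psi,\phi|M^{AB}\otimes M'^{A'B'}|\psi,\phi\rangle=\operatorname{Tr}[Z^\dagger MZM'^T]. \tag{2}$$

### A. $(O\otimes O)$-invariant states

Let $\mathbb F$ be the swap, $\pi^\pm=(\mathbb I\pm\mathbb F)/2$, and $K=d\Phi^+=\sum_{i,j}|ii\rangle\langle jj|$. The invariant state $\omega_{x,y}$ [1, 9] has weights $x$, $y$ and $z=1-x-y$ on the projectors $\pi^+-\Phi^+$, $\pi^-$ and $\Phi^+$. Equivalently,

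$$\omega=a\mathbb I+b\mathbb F+cK,$$

$$a+b=\frac{2x}{(d-1)(d+2)},\qquad a-b=\frac{2y}{d(d-1)},\qquad a+b+dc=z .$$

Positivity means $|b|\le a$ and $a+b+dc\ge0$. Writing $t_+=\max\{t,0\}$, the single-copy formula of Ref. [1] reads

$$\Lambda^2(\omega)=a+b_++c_+ .$$

**Proposition 1.** *For any two $(O\otimes O)$-invariant $d\otimes d$ states $\omega=a\mathbb I+b\mathbb F+cK$ and $\omega'=a'\mathbb I+b'\mathbb F+c'K$,*

$$\Lambda^2(\omega\otimes\omega')=\max\Big\{\Lambda^2(\omega)\Lambda^2(\omega'),\ \frac{\operatorname{Tr}\omega\omega'}{d^2}+(-cc')_+\Big\}. \tag{3}$$

To see where the second entry comes from, define

$$\begin{aligned}
s&=\langle\mathbb F\otimes\mathbb I\rangle,& t&=\langle K\otimes\mathbb I\rangle,& r&=\langle K\otimes\mathbb F\rangle,& m&=|\operatorname{Tr}X^\dagger Y|,\\
s'&=\langle\mathbb I\otimes\mathbb F\rangle,& t'&=\langle\mathbb I\otimes K\rangle,& r'&=\langle\mathbb F\otimes K\rangle,& n&=|\operatorname{Tr}X^TY|.
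\end{aligned}$$

The objective $Q=\langle\omega\otimes\omega'\rangle$ is then

$$Q=aa'+a'(bs+ct)+a(b's'+c't')+bb'm^2+cc'n^2+cb'r+bc'r'. \tag{4}$$

Take $X=Y=U/\sqrt d$ with $U$ a diagonal unitary. Then $m=1$, $n=|\operatorname{Tr}U^2|/d$, and the other six quantities equal $1/d$. The choice $U=\mathbb I$ gives $Q=\operatorname{Tr}(\omega\omega')/d^2$. The choice $U_{jj}=e^{i\pi j/d}$ gives $n=0$, which removes the term $cc'$. Hence the right side of (3) is attained. The matching upper bound is proved in Appendix A.

When $\omega'=\omega$, the correction $(-cc')_+$ vanishes. The lower bound of Ref. [1] is therefore exact wherever multiplicativity fails. By (1), for every $k\ge1$,

$$\Lambda^2(\omega_{x,y}^{\otimes 2k})=\max\Big\{\Lambda^2(\omega_{x,y})^2,\ \frac1{d^2}\Big[\frac{2x^2}{(d-1)(d+2)}+\frac{2y^2}{d(d-1)}+z^2\Big]\Big\}^k .$$

Wherever the first entry is the maximum, (1) shows that all tensor powers are multiplicative.

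For $d=3$, the non-multiplicative region is exactly

$$\frac y3>\frac x5,\qquad \frac{x^2}5+\frac{y^2}3+z^2>\Big[\frac{3x}{10}+\frac y2+\Big(z-\frac x5\Big)_+\Big]^2 .$$

The grid of spacing $1/40$ has 861 points. Solving the quadratic inequality row by row gives 10, 10, 8 and 1 points at $z=0,\frac1{40},\frac2{40},\frac3{40}$, and none at larger $z$. The total agrees with the 29 of 861 points reported in Ref. [1].

The next result allows an arbitrary partner. It is proved in Appendix B.

**Proposition 2.** *The following are equivalent:*

1. *$\omega_{x,y}$ is strongly multiplicative;*
2. *the pair $(\omega_{x,y},\pi^-)$ is multiplicative;*
3. *$2y\le d^2\Lambda^2(\omega_{x,y})$.*

Two one-parameter subfamilies illustrate the thresholds.

| Family | Strongly multiplicative iff | All tensor powers multiplicative iff |
|---|---|---|
| Werner states $\mathbb I-\beta\mathbb F$ | $\beta\le\frac1{d-1}$ | $\beta\le\frac2d$ |
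| $\omega_{0,y}$ | $y\le\frac{d(d-1)}{d^2-2}$ | $y\le\frac{2d(d-1)}{2d^2-d-2}$ |

Werner states are separable exactly when $\beta\le1/d$ [10]. Thus separability, strong multiplicativity and multiplicativity of tensor powers have three different thresholds for every $d\ge3$.

### B. Two-level anti-symmetric states

Next consider $\tau=\sum_{i<j}p_{ij}|\Psi^-_{ij}\rangle\langle\Psi^-_{ij}|$, where $|\Psi^-_{ij}\rangle=(|ij\rangle-|ji\rangle)/\sqrt2$. Its single-copy GME is $\frac12\max p_{ij}$ [1]. For non-negative weights $w_{ij}$, define the Lagrangian

$$L(w)=\max\Big\{\sum_{i<j}w_{ij}u_iu_j:\ u_i\ge0,\ \sum_iu_i=1\Big\}.$$

**Proposition 3.** *With $p^2=(p_{ij}^2)$,*

$$\Lambda^2(\tau\otimes\tau)=L(p^2),\qquad \max_\eta\frac{\Lambda^2(\tau\otimes\eta)}{\Lambda^2(\eta)}=2L(p).$$

*The second maximum runs over all bipartite states and is attained at $\eta\propto\pi^-$.*

*Proof.* The operator $T=\tau\otimes\tau$ is supported on the subspace symmetric under $AA'\leftrightarrow BB'$. As in Ref. [5], this lets us take both local vectors equal. Indeed, if $|\psi,\phi\rangle$ is optimal, the Takagi decomposition of the symmetric vector $T|\psi,\phi\rangle$ gives a unit vector $\chi$ with $|\langle\chi,\chi|T|\psi,\phi\rangle|\ge\Lambda^2(T)$. By Cauchy–Schwarz, $|\chi,\chi\rangle$ is also optimal.

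So let $Y=X$. For index pairs $e$ and $f$, the overlap of $|\psi,\psi\rangle$ with $|\Psi_e^-\rangle|\Psi_f^-\rangle$ is the $2\times2$ minor $\det X_{e,f}$. The inequality $2p_ep_f\le p_e^2+p_f^2$ and the Cauchy–Binet formula give

$$\langle T\rangle=\sum_{e,f}p_ep_f|\det X_{e,f}|^2\le\frac12\sum_ep_e^2\big[\det(XX^\dagger)_{e,e}+\det(X^\dagger X)_{e,e}\big].$$

Each principal minor is at most the product of its diagonal entries. The diagonals of $XX^\dagger$ and $X^\dagger X$ are probability vectors, so $\langle T\rangle\le L(p^2)$. Equality holds for $X=\operatorname{diag}(\sqrt{u_i})$ with $u$ optimal.

For the second claim, scale $\eta$ so that $\Lambda^2(\eta)=1$. Write $|\psi\rangle=\sum_i|i\rangle|\psi_i\rangle$ and $|\phi\rangle=\sum_i|i\rangle|\phi_i\rangle$, and set $u_i=(\|\psi_i\|^2+\|\phi_i\|^2)/2$. The triangle and Cauchy–Schwarz inequalities give

$$\begin{aligned}
\langle\tau\otimes\eta\rangle&=\frac12\sum_{i<j}p_{ij}\big\|\sqrt\eta\,(|\psi_i,\phi_j\rangle-|\psi_j,\phi_i\rangle)\big\|^2\\
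&\le\frac12\sum_{i<j}p_{ij}\big(\|\psi_i\|\|\phi_j\|+\|\phi_i\|\|\psi_j\|\big)^2\le2\sum_{i<j}p_{ij}u_iu_j .
\end{aligned}$$

For $\eta=2\pi^-$ and $X=Y=\operatorname{diag}(\sqrt{u_i})$, both steps are equalities. ∎

By (1), $\Lambda^2(\tau^{\otimes2k})=L(p^2)^k$. For qutrits the answer has a simple geometric form.

**Corollary 4.** *Let $d=3$, and order the three probabilities as $p_1\ge p_2\ge p_3$. The pair $(\tau,\tau)$ is non-multiplicative exactly when $p_1^2<p_2^2+p_3^2$, that is, when the $p_k$ are the sides of an acute triangle. In that case the two-copy GME is the squared circumradius,*

$$\Lambda^2(\tau\otimes\tau)=\frac{(p_1p_2p_3)^2}{(1-2p_1)(1-2p_2)(1-2p_3)} .$$

*The state $\tau$ is strongly multiplicative exactly when $p_1\ge1/2$.*

*Proof.* Let $g=w_1u_2u_3+w_2u_1u_3+w_3u_1u_2$, with $w_1$ the largest weight. If $w_1\ge w_2+w_3$, put $\theta=w_2/w_1$. Then

$$g\le w_1(u_2+\theta u_1)\big(u_3+(1-\theta)u_1\big)\le w_1/4,$$

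so $L(w)=w_1/4$.

Otherwise the $\sqrt{w_k}$ are the sides of an acute triangle. Place its vertices $v_k$ on a circle of radius $R$ about the origin. Then

$$g=\sum_{i<j}u_iu_j|v_i-v_j|^2=R^2-\Big|\sum_iu_iv_i\Big|^2 .$$

The origin lies inside the triangle, so $L(w)=R^2>w_1/4$. Apply this with $w=p^2$ and with $w=p$. Heron's formula gives the stated value of $R^2$. ∎

For the probabilities $(\frac{1-\epsilon}2,\frac{1-\epsilon}2,\epsilon)$, Ref. [1] observed violations down to $\epsilon=0.05$. The exact range is $0<\epsilon<\sqrt2-1$.

When the dimension is allowed to grow, the same question becomes intractable.

**Corollary 5.** *Given a singlet mixture $\tau$ with rational probabilities, it is NP-hard to decide whether $\Lambda^2(\tau\otimes\tau)>\Lambda^2(\tau)^2$. It is also NP-hard to decide whether $\tau$ fails to be strongly multiplicative.*

*Proof.* Take a graph with clique number $\nu$ and an integer $k\ge2$. Give each edge weight 1. By the Motzkin–Straus theorem [11], its Lagrangian is $(1-1/\nu)/2$. Add a disjoint edge of rational weight $p_0\ge1$ with

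$$2\Big(1-\frac1k\Big)\le p_0^2<2\Big(1-\frac1{k+1}\Big).$$

Such a $p_0$ needs only $O(\log k)$ bits. The Lagrangian of a disjoint union is the larger of the two Lagrangians. For the unnormalized mixture we therefore have

$$\Lambda^2(\tau)^2=p_0^2/4,\qquad\Lambda^2(\tau\otimes\tau)=\max\{p_0^2/4,\ (1-1/\nu)/2\}.$$

These differ exactly when $\nu>k$. For strong multiplicativity, use $p_0=2(1-1/k)$ and the second formula of Proposition 3. ∎

The Motzkin–Straus theorem is a standard source of hardness for single-copy product-state optimization [12]. Here the single-copy value is explicit, and the hardness comes entirely from the second copy.

## III. GME with real product states

Let $\Lambda^2_{\rm real}$ denote the maximum over real product vectors. Ref. [1] found numerically that this restriction changes nothing for qutrit singlet mixtures. The one-copy and two-copy optimizers above are real, so this holds in every dimension.

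For invariant states, real vectors give $\langle\alpha,\beta|\omega|\alpha,\beta\rangle=a+(b+c)\langle\alpha|\beta\rangle^2$. Hence $\Lambda^2_{\rm real}(\omega)=a+(b+c)_+$.

**Proposition 6.** $\Lambda^2_{\rm real}(\omega\otimes\omega)=\max\{\Lambda^2_{\rm real}(\omega)^2,\ \operatorname{Tr}(\omega^2)/d^2\}$.

*Proof.* Both values are attained by real vectors. For the upper bound we first use a polar reduction, as in [7, Sec. 2.1]. Write $Z=UP$, where $U$ is a tensor product of orthogonal matrices and $P=|X|\otimes|Y|$. By (2) and Cauchy–Schwarz,

$$Q(Z)=\operatorname{Tr}\big[(P^{1/2}U^T\omega UP^{1/2})(P^{1/2}\omega P^{1/2})\big]\le\sqrt{Q(UPU^T)\,Q(P)} .$$

So we may take $X$ and $Y$ real and positive semidefinite. Then $s=t=s'=t'=\operatorname{Tr}X^2Y^2$, $m=n=\operatorname{Tr}XY$, and $r=r'=\operatorname{Tr}[(XY)^2]$. The eigenvalues of $XY$ are non-negative, so $m^2/d\le r\le m^2$.

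Put $\delta=s-r=\frac12\|[X,Y-mX]\|_2^2$. Any two eigenvalues of $X$ differ by at most $\sqrt2$, so $0\le\delta\le\|Y-mX\|_2^2=1-m^2$. Equation (4) becomes

$$Q=a^2+2a(b+c)\delta+(b^2+c^2)m^2+2(ab+ac+bc)r .$$

This is affine in $(m^2,r,\delta)$. The constraints define a polytope with vertices $(0,0,0)$, $(0,0,1)$, $(1,1,0)$ and $(1,1/d,0)$. There $Q$ takes the values

$$a^2,\qquad a^2+2a(b+c),\qquad(a+b+c)^2,\qquad\operatorname{Tr}(\omega^2)/d^2 .$$

Since $a+b+c\ge0$, the first three are at most $\Lambda^2_{\rm real}(\omega)^2$. ∎

For example, if $c=-b\neq0$, the two-copy value is $a^2+2b^2(1-1/d)>a^2$. The real GME is thus non-multiplicative arbitrarily close to the maximally mixed state in every dimension.

## IV. GME in the triangle network

Suppose three independent copies of a bipartite source $\rho$ form the state

$$\rho_\triangle=\rho^{A'B}\otimes\rho^{B'C}\otimes\rho^{C'A},$$

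shared by the parties $AA'$, $BB'$ and $CC'$. By multiplicativity in this network we mean $\Lambda^2(\rho_\triangle)=\Lambda^2(\rho)^3$. No two parties share more than one source, so the bipartite counterexamples do not apply directly.

**Proposition 7.** *There is a constant $C_0>0$ such that, for every sufficiently large $D$, some source $\rho$ of local dimension at most $D^2$ satisfies $\Lambda^2(\rho_\triangle)\ge C_0\sqrt D\,\Lambda^2(\rho)^3$.*

*Proof.* We use the random subspaces of Hayden and Winter [4], in the form given by Aubrun, Szarek and Werner [13, Sec. 8, with $p=2$]. There are constants $C_1,C_2>0$ such that, for large $D$, some isometry $V:\mathbb C^\ell\to\mathbb C^D\otimes\mathbb C^D$ with $\ell\ge C_1D^{3/2}$ has the following property. Every unit vector in its range has a reduced state of purity at most $C_2/D$.

Let $G_1,\dots,G_{D^2}$ be an orthonormal Hermitian basis of the $D\times D$ matrices, and set

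$$H_k=V^\dagger(G_k\otimes\mathbb I)V,\qquad\rho=\sum_kH_k\otimes\bar H_k .$$

Since $\sum_kG_k\otimes\bar G_k=\sum_{i,j}|ii\rangle\langle jj|$ is positive, so is $\rho$. The sum $\sum_k\langle\alpha|H_k|\alpha\rangle^2$ is the reduced purity of $V|\alpha\rangle$. Cauchy–Schwarz therefore gives $\Lambda^2(\rho)\le C_2/D$.

Now let each party hold $\ell^{-1/2}\sum_i|ii\rangle$ on its two registers. The expectation of $\rho_\triangle$ is $\operatorname{Tr}\Gamma^3$, where $\Gamma_{jk}=\operatorname{Tr}(H_jH_k)/\ell$ is a positive semidefinite $D^2\times D^2$ matrix. With $\Pi=VV^\dagger$, the identity $\sum_kG_kMG_k=(\operatorname{Tr}M)\mathbb I$ gives

$$\operatorname{Tr}\Gamma=\operatorname{Tr}\big[(\operatorname{Tr}_1\Pi)^2\big]/\ell\ge\ell/D .$$

By convexity, $\operatorname{Tr}\Gamma^3\ge(\operatorname{Tr}\Gamma)^3/D^4\ge C_1^3D^{-5/2}$. The claim follows with $C_0=(C_1/C_2)^3$. ∎

## V. Conclusion

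We have determined the two-copy GME of all $(O\otimes O)$-invariant states and all singlet mixtures, over both complex and real product vectors. Together with Ref. [7], this fixes the complex GME of all their even tensor powers and its regularization. In both families, the anti-symmetric state alone suffices to test strong multiplicativity.

Two questions remain open. Inside the non-multiplicative regions, we know the growth rate of odd tensor powers but not their exact values. Also, our triangle example is non-constructive, and its estimate gives no violation on cycles of length four or more.

## Appendix A: Upper bound in Proposition 1

**Lemma 8.** *Let $\mu=\max\{m,n\}$. The following inequalities hold, as do those obtained by exchanging primed and unprimed quantities:*

$$s\ge m^2/d,\qquad r\le t,\qquad r+s'\ge2m^2/d, \tag{A1}$$

$$t\le s+1-m^2, \tag{A2}$$

$$s+t\ge2\mu^2/d. \tag{A3}$$

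*Proof.* Let $\rho=XX^\dagger$ and $\sigma=YY^\dagger$ be the reduced states on $A$ and $B$. Then $s=\operatorname{Tr}\rho\sigma=\|X^\dagger Y\|_2^2$ and $t=\operatorname{Tr}\rho\sigma^T$. We repeatedly use $|\operatorname{Tr}M|^2\le\operatorname{rank}(M)\|M\|_2^2$, which at once gives $s\ge m^2/d$.

The bound $r\le t$ follows from $K\otimes\mathbb F\le K\otimes\mathbb I$. With $N=XY^\dagger$, Eq. (2) gives $s'=\|N\|_2^2$ and $r=\operatorname{Tr}N\bar N$. Hence $r+s'=\frac12\|N+N^T\|_2^2\ge2m^2/d$.

For (A2),

$$t\le\tfrac12(\operatorname{Tr}\rho^2+\operatorname{Tr}\sigma^2)=s+\tfrac12\|\rho-\sigma\|_2^2\le s+\tfrac14\|\rho-\sigma\|_1^2\le s+1-m^2 .$$

The middle inequality holds because $\rho-\sigma$ is traceless. The last holds because $\rho$ and $\sigma$ have purifications with overlap $m$.

For (A3), choose the phase of $Y$ so that $\operatorname{Tr}X^\dagger Y=m$. Form the $d\times2d$ matrices $X_0=(X\ \ \bar X)/\sqrt2$ and $Y_0=(Y\ \ \bar Y)/\sqrt2$. Then $X_0^\dagger Y_0$ has rank at most $d$, trace $m$, and squared Hilbert–Schmidt norm $(s+t)/2$. Thus $s+t\ge2m^2/d$. Replacing $Y$ by $\bar Y$ exchanges $s$ with $t$ and $m$ with $n$, which gives $s+t\ge2n^2/d$.

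Exchanging $AB$ with $A'B'$ leaves $m$ and $n$ unchanged and gives the remaining inequalities. ∎

We first remove the easy cases. If $b\ge0$, then $\omega\le a\mathbb I+b\mathbb F+c_+K$. The right side has non-negative entries and the same GME, so $\omega$ is strongly multiplicative by (b). The same applies to $\omega'$. We may therefore rescale so that

$$a=a'=1,\qquad b=-\beta,\qquad b'=-\beta',\qquad0<\beta,\beta'\le1 .$$

If $c<0$ and $\beta\le1/d$, then $\omega$ is dominated by the separable operator $\mathbb I-\beta\mathbb F$, which has the same GME, and (a) applies. So whenever $c=-\gamma<0$, we may assume

$$\gamma\le(1-\beta)/d<\beta, \tag{A4}$$

where the first inequality is positivity. The same holds for $c'=-\gamma'<0$.

The two entries in (3) are now

$$\mathcal P=(1+c_+)(1+c'_+),\qquad \mathcal B=1+\beta\beta'+(cc')_+-\frac{\beta+\beta'-c-c'+c\beta'+c'\beta}{d},$$

and

$$Q=1+\beta\beta'm^2+cc'n^2-\beta s-\beta's'+ct+c't'-c\beta'r-c'\beta r' .$$

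We use one further observation.

$(\ast)$ *If a pair is multiplicative and $c\ge0$, it remains multiplicative when $c$ is increased. The same holds for $c'$.*

This follows from subadditivity, since $\Lambda^2(K\otimes\omega')=\Lambda^2(\omega')$ by (b).

**Case 1: $c,c'\ge0$.** Put $u=\beta(1-c')-c$ and $u'=\beta'(1-c)-c'$. Bound $t,t'$ by (A2), bound $r,r'$ from below by (A1), and use $n\le1$. This gives

$$Q\le1+cc'+(c+c')(1-m^2)+m^2\Big[\beta\beta'-\frac{2(c\beta'+c'\beta)}d\Big]-us-u's' .$$

If $u,u'\ge0$, then $s,s'\ge m^2/d$ yields $Q\le(1-m^2)\mathcal P+m^2\mathcal B$, because

$$\mathcal B=1+cc'+\beta\beta'-(u+u'+2c\beta'+2c'\beta)/d .$$

Otherwise, scale $c$ and $c'$ down by a common factor until $\min\{u,u'\}=0$, say $u=0$. At that point $c+c'=\beta+c'(1-\beta)\ge\beta\beta'$. Hence $\mathcal B\le\mathcal P$, and the scaled pair is multiplicative. By $(\ast)$, so is the original pair.

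**Case 2: $c\ge0>c'=-\gamma'$.** The opposite sign pattern is symmetric. Put $g'=\gamma'(1-\beta)$ and suppose first that $c\le\beta$. Drop the term $cc'n^2\le0$, and use $r'\le t'$, $r\ge2m^2/d-s'$ and (A2):

$$Q\le1+c(1-m^2)+m^2\Big[\beta\beta'-\frac{2c\beta'}d\Big]-(\beta-c)s-\big[\beta'(1-c)-g'\big]s'-g'(s'+t') .$$

By (A4) and $c\le\beta$, we have $\beta'(1-c)\ge g'$. So (A1) and (A3) give

$$Q\le(1-m^2)(1+c)+m^2\Big[1+\beta\beta'-\frac{\beta-c+\beta'+c\beta'+g'}d\Big]=(1-m^2)\mathcal P+m^2\mathcal B .$$

At $c=\beta$ we have $\mathcal B\le1+\beta\beta'\le\mathcal P$. Observation $(\ast)$ then covers $c>\beta$.

**Case 3: $c=-\gamma<0$ and $c'=-\gamma'<0$.** Put $g=\gamma(1-\beta')$ and $g'=\gamma'(1-\beta)$. By (A4), $g\le\beta$ and $g'\le\beta'$. From $r\le t$ and $r'\le t'$,

$$Q\le1+\beta\beta'm^2+\gamma\gamma'n^2-(\beta-g)s-g(s+t)-(\beta'-g')s'-g'(s'+t') .$$

Applying (A1), (A3) and $n\le\mu$,

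$$Q\le1+m^2\Big[\beta\beta'-\frac{\beta-g+\beta'-g'}d\Big]+\mu^2\Big[\gamma\gamma'-\frac{2(g+g')}d\Big].$$

By (A4), $\gamma\gamma'\le g'/d$, so the last bracket is non-positive and we may replace $\mu$ by $m$. The result is again $Q\le(1-m^2)\mathcal P+m^2\mathcal B$.

In every case $Q\le\max\{\mathcal P,\mathcal B\}$. ∎

## Appendix B: Proof of Proposition 2

Clearly 1 implies 2. Since $\Lambda^2(2\pi^-)=1$, and $X=Y=\mathbb I/\sqrt d$ gives $\langle\omega\otimes2\pi^-\rangle=2y/d^2$, statement 2 implies 3. It remains to show that 3 implies 1.

Fix any $\eta\ge0$ with $\Lambda^2(\eta)=1$, and unit vectors $\psi,\phi$ with reduced states $\rho,\sigma$ on $A,B$. Write $v(M)=\langle M\otimes\eta\rangle$, $s=\operatorname{Tr}\rho\sigma$ and $t=\operatorname{Tr}\rho\sigma^T$. The argument behind (a) [1, Appendix A] shows that

$$M\le S\ \text{ with } S \text{ separable}\quad\Longrightarrow\quad v(M)\le\operatorname{Tr}[S(\rho\otimes\sigma)]. \tag{B1}$$

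Indeed, projecting $AB$ onto $|\alpha,\beta\rangle$ leaves a product vector on $A'B'$ of squared norm $\langle\alpha|\rho|\alpha\rangle\langle\beta|\sigma|\beta\rangle$. We will choose $S$ depending on $\rho$ and $\sigma$.

**Separable operators.** Fix an orthonormal basis $\{e_i\}$ and weights $w_i>0$ with sum $W$. Let $D_i=|e_ie_i\rangle\langle e_ie_i|$ and $K_e=\sum_{i,j}|e_ie_i\rangle\langle e_je_j|$. For $j<k$, consider the two product vectors

$$\frac{(\sqrt{w_k}\,e_j\pm i\sqrt{w_j}\,e_k)\otimes(\sqrt{w_k}\,e_j\mp i\sqrt{w_j}\,e_k)}{\sqrt{w_jw_k}}=\sqrt{\frac{w_k}{w_j}}\,e_je_j+\sqrt{\frac{w_j}{w_k}}\,e_ke_k\mp i(e_je_k-e_ke_j).$$

Average their outer products over the sign and sum over $j<k$. This shows that

$$S_1=\mathbb I-\mathbb F+K_e+\sum_i(W/w_i-2)D_i$$

is separable. Twirling by $U\otimes U$, with $U$ a diagonal unitary in this basis, shows that

$$S_0=\mathbb I-\mathbb F+\sum_i(W/w_i-1)D_i$$

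is separable too.

Write $\xi_i=\sqrt{\rho_{ii}\sigma_{ii}}$ in the chosen basis, so that $\sum_i\xi_i\le1$. Weights that vanish below are understood as limits of positive weights. Let $\lambda_1\ge\dots\ge\lambda_d$ be the singular values of $\sqrt\rho\sqrt\sigma$, and let $f=\sum_k\lambda_k$. Then

$$s-f^2/d=\sum_k(\lambda_k-f/d)^2\ge\tfrac12(\lambda_1-\lambda_2)^2 . \tag{B2}$$

**Lemma 9.** *With $\kappa=1-2/d$,*

$$v\big((d-1)\mathbb I-\mathbb F\big)\le d-1,\qquad v(\mathbb I-\mathbb F)\le1+\kappa f^2,\qquad v(\mathbb I-\mathbb F+K)\le2-2f^2/d .$$

*Proof.* For the first bound, take an eigenbasis of $\rho$ and equal weights. Adding the separable operator $(d-2)(\mathbb I-\sum_iD_i)$ to $S_0$ gives $(d-1)\mathbb I-\mathbb F+\sum_iD_i$. Its expectation in $\rho\otimes\sigma$ is $d-1-s+\sum_i\xi_i^2=d-1$. Now apply (B1).

For the second bound, the Fuchs–Caves theorem [14] supplies a basis with $\sum_i\xi_i=f$. Using $S_0$ with $w=\xi$,

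$$v(\mathbb I-\mathbb F)\le1-s+f^2-\sum_i\xi_i^2\le1+\kappa f^2,$$

since $s$ and $\sum_i\xi_i^2$ are both at least $f^2/d$.

For the third bound, take a real eigenbasis of $\rho+\rho^T$. Then $K_e=K$ and $s+t=2\sum_i\xi_i^2$. If all $w_i\le W/2$, then $S_1\ge\mathbb I-\mathbb F+K$, and (B1) gives

$$v(\mathbb I-\mathbb F+K)\le1-2s+J,\qquad J=\sum_i\frac W{w_i}\xi_i^2 .$$

It suffices to find such weights with $J\le1+2(s-f^2/d)$. Let $\xi_1$ be the largest $\xi_i$, and put $\theta=\sum_{j\ge2}\xi_j$.

If $\xi_1\le\theta$, take $w=\xi$, which gives $J=(\sum_i\xi_i)^2\le1$. Otherwise take $w_j=\xi_j$ for $j\ge2$ and $w_1=\sum_{j\ge2}w_j$, which gives $J=2\xi_1^2+2\theta^2$. If $\xi_1\le1/2$, then again $J\le1$.

Suppose finally that $\xi_1>1/2$, and put $\zeta=\sqrt{(1-\rho_{11})(1-\sigma_{11})}$. By Cauchy–Schwarz, $\theta\le\zeta\le1-\xi_1<\xi_1$. With $E=|e_1\rangle\langle e_1|$, write

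$$\sqrt\rho\sqrt\sigma=\sqrt\rho\,E\sqrt\sigma+\sqrt\rho\,(\mathbb I-E)\sqrt\sigma .$$

The first term has rank one and norm $\xi_1$. The second has trace norm at most $\zeta$. Mirsky's inequality [15] bounds the $\ell_1$ distance between the ordered singular values of two matrices by the trace norm of their difference. So $|\lambda_1-\xi_1|+\lambda_2\le\zeta$, and therefore $\lambda_1-\lambda_2\ge\xi_1-\zeta>0$. By (B2),

$$J\le(\xi_1+\zeta)^2+(\xi_1-\zeta)^2\le1+2(s-f^2/d).\qquad∎$$

**Completion of the proof.** Combine the last two bounds of Lemma 9 with weights $2/d$ and $\kappa$, which sum to one. The terms in $f^2$ cancel, leaving

$$v(\mathbb I-\mathbb F+\kappa K)\le1+\kappa .$$

Also $v(\mathbb I)\le1$ and $v(K)\le1$ by (b). Thus the linear inequality $v(a\mathbb I+b\mathbb F+cK)\le a+c$ holds throughout the cone generated by

$$\mathbb I,\qquad K,\qquad E_1=(d-1)\mathbb I-\mathbb F,\qquad E_2=\mathbb I-\mathbb F+\kappa K .$$

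States with $b\ge0$ were shown to be strongly multiplicative in Appendix A. So let $\omega\propto\mathbb I-\beta\mathbb F+cK$ with $0<\beta\le1$. Condition 3 reads $(d-1)\beta\le1+dc_+$. By monotonicity, it suffices to show that $\mathbb I-\beta\mathbb F+c_+K$ lies in the cone.

If $(d-1)\beta\le1$, this operator equals $\beta E_1+[1-(d-1)\beta]\,\mathbb I+c_+K$. Otherwise $d\ge3$, and it equals

$$\frac{1-\beta}{d-2}E_1+\frac{(d-1)\beta-1}{d-2}E_2+\Big[c_+-\frac{(d-1)\beta-1}d\Big]K .$$

All coefficients are non-negative. Hence $v(\omega)\le\Lambda^2(\omega)$ for every $\eta$, $\psi$ and $\phi$, which is statement 1. ∎

## References

[1] D. Dilley, J. Chang, J. Larson and E. Chitambar, *Exploring non-multiplicativity in the geometric measure of entanglement*, arXiv:2503.23247.

[2] T.-C. Wei and P. M. Goldbart, Phys. Rev. A **68**, 042307 (2003).

[3] R. F. Werner and A. S. Holevo, J. Math. Phys. **43**, 4353 (2002).

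[4] P. Hayden and A. Winter, Commun. Math. Phys. **284**, 263 (2008).

[5] H. Zhu, L. Chen and M. Hayashi, *Additivity and non-additivity of multipartite entanglement measures*, New J. Phys. **12**, 083002 (2010), arXiv:1002.2511.

[6] C. King, Quantum Inf. Comput. **3**, 186 (2003).

[7] N. Guo, P. Yao and H. Zhou, *Exact multiplicativity under conjugate pairing: QMA(k) parallel repetition, channel norms, and entanglement*, arXiv:2612.47141.

[8] S. Michalakis, *Multiplicativity of the maximal output 2-norm for depolarized Werner–Holevo channels*, arXiv:0707.1722.

[9] K. G. H. Vollbrecht and R. F. Werner, Phys. Rev. A **64**, 062307 (2001).

[10] R. F. Werner, Phys. Rev. A **40**, 4277 (1989).

[11] T. S. Motzkin and E. G. Straus, Canad. J. Math. **17**, 533 (1965).

[12] L. M. Ioannou, Quantum Inf. Comput. **7**, 335 (2007).

[13] G. Aubrun, S. Szarek and E. Werner, *Non-additivity of Rényi entropy and Dvoretzky's theorem*, arXiv:0910.1189.

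[14] C. A. Fuchs and C. M. Caves, Open Syst. Inf. Dyn. **3**, 345 (1995).

[15] L. Mirsky, Quart. J. Math. **11**, 50 (1960).
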